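\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Hh}{\hat{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Rigidity without strong ergodicity,\\[1ex] from one inequality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Ioana and Vaes found groups of toral automorphisms that act freely, ergodically and rigidly, but not strongly ergodically. We give a short, self-contained proof of their theorem. Its statements on relative property (T), ergodicity and strong ergodicity all follow from one inequality for commuting unitaries, obtained by applying the functional calculus to an explicit function on $\T^2$.
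\end{abstract}

\section*{Introduction}

Does rigidity of a free ergodic probability measure preserving (pmp) action force strong ergodicity? This question of Popa was answered in the negative by Ioana and Vaes \cite{IV12}, using block triangular groups of integer matrices. We give a simpler proof of their theorem, in its full generality. We first recall the notions involved.

\begin{definition}[\cite{Po06}]
Let $\Gamma \actson (X,\mu)$ be a pmp action of a countable group and let $M = \rL^\infty(X) \rtimes \Gamma$, with its canonical trace $\tau$. Consider vectors $\xi_m$ in a Hilbert $M$-$M$-bimodule such that $\langle x\xi_m,\xi_m\rangle = \langle \xi_m x,\xi_m\rangle = \tau(x)$ and $\|x\xi_m - \xi_m x\| \to 0$ for every $x \in M$. The action is \emph{rigid} if, for all such data, the distance from $\xi_m$ to the space of vectors commuting with $\rL^\infty(X)$ tends to zero.
\end{definition}

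A pair of countable groups $H < G$ has the \emph{relative property (T)} if each unitary representation of $G$ with almost invariant unit vectors has a non-zero vector fixed by $H$. Measurable sets $X_m \subset X$ are \emph{asymptotically invariant} if $\mu(gX_m \bigtriangleup X_m) \to 0$ for every $g \in \Gamma$. The action is \emph{strongly ergodic} if this always implies $\mu(X_m)(1-\mu(X_m)) \to 0$.

The proof in \cite{IV12} has three main ingredients:
\begin{itemize}
\item the Kazhdan--Margulis theorem that $\Z^n < \Z^n \rtimes \SL(n,\Z)$ has the relative property (T) for $n \geq 2$, see \cite{Ka67,Ma82};
\item a bounded generation argument, which carries this property over to a two-step nilpotent subgroup;
\item the spectral gap of $\SL(n,\Z)$ on $\ell^2(\Z^n - \{0\})$, derived from non-amenability and the amenability of stabilizers, see \cite{Sc80}.
\end{itemize}
We use none of them. They are all replaced by Lemma \ref{lem} below, and the only tools needed are the spectral theorem and Fourier series.

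The closest predecessor of that lemma is the proof of the Kazhdan--Margulis theorem by Burger \cite{Bu91} and Shalom \cite{Sh99}, see also \cite[Section 4.2]{BHV08}. There one shows that a spectral measure concentrates near the origin of $\T^2$, cuts a neighborhood of the origin into sectors, and compares their masses using elementary matrices. The spectral approach goes back to Kazhdan, and we keep it, together with the classical observation that a shear of the plane raises slopes by $1$. The simplification comes from measuring the slope of $(z,w) \in \T^2$ by $(1-w)/(1-z)$. This quantity obeys an exact transformation rule wherever $z \neq 1$, so that the localization and the comparison of sectors give way to a single pointwise estimate. No invariant mean or limit measure is needed either.

\section*{A direct proof of the theorem of Ioana and Vaes}

We keep the notation of \cite{IV12}. Given integers $k \geq 0$, $n \geq 2$ and a subgroup $\Lambda \subset \SL(k,\Z)$, put
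$$\Gamma = \begin{pmatrix} \Lambda & \M_{k,n}(\Z) \\ 0 & \SL(n,\Z) \end{pmatrix} \; , \qquad H = \Z^{k+n} \; , \qquad
G = H \rtimes \Gamma = \begin{pmatrix} \Lambda & \M_{k,n}(\Z) & \Z^k \\ 0 & \SL(n,\Z) & \Z^n \\ 0 & 0 & 1 \end{pmatrix} \; .$$
Thus $H$ occupies the last column of $G$. We also need the subgroups
$$H_1 = \begin{pmatrix} I_k & \M_{k,n}(\Z) & \Z^k \\ 0 & I_n & \Z^n \\ 0 & 0 & 1 \end{pmatrix} \; , \qquad
H_2 = \begin{pmatrix} I_k & \M_{k,n}(\Z) & \Z^k \\ 0 & \SL(n,\Z) & \Z^n \\ 0 & 0 & 1 \end{pmatrix} \; .$$
The dual action of $\Gamma$ on $\Hh = \T^{k+n}$ preserves the Haar measure $\mu$. The Fourier transform identifies $\rL^\infty(\Hh) \subset \rL^\infty(\Hh) \rtimes \Gamma$ with $\rL H \subset \rL G$.

\begin{theorem}[\cite{IV12}]\label{thm}
For all $k \geq 0$, $n \geq 2$ and $\Lambda \subset \SL(k,\Z)$, the following hold.
\begin{enumerate}
\item The pairs $H_1 < H_2$ and $H < G$ have the relative property (T), and $\Gamma \actson \Hh$ is rigid.
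\item Ergodicity of $\Gamma \actson \Hh$ is equivalent to all $\Lambda$-orbits in $\Z^k - \{0\}$ being infinite. So for $k \geq 1$ and trivial $\Lambda$, the action is rigid and non-ergodic.
\item Strong ergodicity of $\Gamma \actson \Hh$ is equivalent to strong ergodicity of $\Lambda \actson \widehat{\Z^k} = \T^k$.
\item Almost every point of $\Hh$ has trivial stabilizer in $\Gamma$.
\end{enumerate}
Suppose moreover that $k \geq 2$ and $\Lambda = A^\Z$, where no eigenvalue of $A \in \SL(k,\Z)$ is a root of unity. Then $\Gamma \actson \Hh$ is a free ergodic rigid pmp action that fails to be strongly ergodic.
\end{theorem}

\begin{lemma}\label{lem}
Let $U_1,\ldots,U_d$ be commuting unitaries on a Hilbert space and let $P$ be the orthogonal projection onto their common fixed vectors. Assume that for every $j$ we are given $V_j \in \{U_1,\ldots,U_d\}$ and a unitary $W_j$ such that
$$W_j U_j W_j^* = U_j \qquad\text{and}\qquad W_j V_j W_j^* = U_j V_j \; .$$
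Then, whenever $\|\xi\| \leq 1$,
$$\|\xi - P\xi\|^2 \leq \sum_{j=1}^d \bigl( 4\, \|W_j \xi - \xi\| + \|V_j \xi - \xi\| \bigr) \; .$$
\end{lemma}

\begin{proof}
Let $\phi(t) = \max(-2,\min(t,2))$. For complex numbers $z,w$ of modulus $1$, define
$$F(z,w) = \phi\Bigl( \re \frac{1-w}{1-z} \Bigr) \quad\text{if } z \neq 1 \; , \qquad F(1,w) = 0 \; ,$$
and put $D(z,w) = F(z,zw) - F(z,w) + |1-w|$. If $z \neq 1$, we have
$$\frac{1-zw}{1-z} = \frac{1-w}{1-z} + w \; .$$
Writing $t = \re \frac{1-w}{1-z}$ and using that $\phi$ is $1$-Lipschitz, we get
$$D(z,w) = \phi(t + \re w) - \phi(t) + |1-w| \geq \phi(t+1) - \phi(t) \; .$$
The right side is nonnegative, and it equals $1$ if $|t| \leq 1$. Also $D(1,w) \geq 0$. So $D \geq 0$ everywhere, and $D(z,w) \geq 1$ when $z \neq 1$ and $|1-w| \leq |1-z|$.

Write $V_j = U_{j'}$. At any point $(z_1,\ldots,z_d) \neq (1,\ldots,1)$ of $\T^d$ we have $\sum_j D(z_j,z_{j'}) \geq 1$, as one sees from an index $j$ that maximizes $|1-z_j|$. Apply the Borel functional calculus of $U_1,\ldots,U_d$. The operator $F_j = F(U_j,V_j)$ satisfies $W_j F_j W_j^* = F(U_j,U_jV_j)$, so we obtain
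\begin{equation}\label{eq.op}
1 - P \leq \sum_{j=1}^d \bigl( W_j F_j W_j^* - F_j + |1-V_j| \bigr) \; .
\end{equation}
Now evaluate on $\xi$. Since $\|F_j\| \leq 2$, we have $\langle F_j W_j^*\xi, W_j^*\xi \rangle - \langle F_j \xi,\xi \rangle \leq 4\|W_j\xi - \xi\|$. By Cauchy--Schwarz, $\langle |1-V_j|\xi,\xi \rangle \leq \|V_j \xi - \xi\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Put $N = k+n+1$ and $J = \{k+1,\ldots,k+n\}$. For $i \neq j$, let $e_{ij}$ be the elementary matrix with an entry $1$ in position $(i,j)$. If $i,l,j$ are distinct, then $e_{ij}$ commutes with $e_{il}$ and $e_{lj}$, and
\begin{equation}\label{eq.rel}
e_{il}\, e_{lj}\, e_{il}^{-1} = e_{ij}\, e_{lj} \; , \qquad e_{lj}^{-1}\, e_{il}\, e_{lj} = e_{ij}\, e_{il} \; .
\end{equation}

1.\ We have $H_1 = HK$, where the abelian group $H$ is generated by the $e_{iN}$ with $i < N$, and the abelian group $K \cong \M_{k,n}(\Z)$ is generated by the $e_{ij}$ with $i \leq k$, $j \in J$. For each of these generators $e_{ij}$ of $H$ or $K$, at most one of $i,j$ lies in $J$. Since $n \geq 2$, we can pick $l \in J - \{i,j\}$, and then $e_{il}, e_{lj} \in H_2$.

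Let $\pi$ be a unitary representation of $H_2$ with almost invariant unit vectors $\xi_m$. Write $P_H,P_K$ for the projections onto the vectors fixed by $H,K$. By \eqref{eq.rel}, Lemma \ref{lem} applies to both families of generators $U = \pi(e_{ij})$:
$$\text{for } H, \text{ take } (V,W) = \bigl(\pi(e_{lj}),\pi(e_{il})\bigr) \; ; \qquad \text{for } K, \text{ take } (V,W) = \bigl(\pi(e_{il}),\pi(e_{lj})^*\bigr) \; .$$
Hence $\|\xi_m - P_H\xi_m\| \to 0$ and $\|\xi_m - P_K\xi_m\| \to 0$. As $H$ is normal in $H_2$, the projection $P_H$ commutes with $\pi(K)$. So $P_HP_K\xi_m$ is fixed by $H_1$, and it is non-zero for large $m$. This proves the relative property (T) for $H_1 < H_2$, and therefore for $H < G$.

For rigidity, take $\pi(g)\xi = u_g \xi u_g^*$ on a Hilbert $\rL G$-$\rL G$-bimodule. Vectors $\xi_m$ as in the definition of rigidity are almost invariant under $\pi$, so $\|\xi_m - P_H\xi_m\| \to 0$. The vector $P_H\xi_m$ commutes with all $u_h$, $h \in H$, hence with $\rL H$.

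\smallskip
2.\ On $\rL^2(\Hh) = \ell^2(\Z^{k+n})$ the group $\Gamma$ acts by $\sigma(g)\delta_v = \delta_{gv}$. The subgroup $\Z^k = \{v \mid v_j = 0 \text{ for all } j \in J\}$ is invariant, and $\Gamma$ acts on it through its quotient $\Lambda$. Let $E$ be the projection onto $\ell^2(\Z^k)$.

Fix an integer $r \geq 1$ and define $U_j \delta_v = \exp(\mathrm{i} v_j/r)\, \delta_v$ for $j \in J$. Since $\exp(\mathrm{i}/r)$ is not a root of unity, the common fixed space of these commuting unitaries is $\ell^2(\Z^k)$. For each $j \in J$, choose $l \in J - \{j\}$ and put $g_j = e_{lj} \in \Gamma$. This matrix adds $v_j$ to $v_l$ and changes no other coordinate, so Lemma \ref{lem} applies with $V_j = U_l$ and $W_j = \sigma(g_j)^*$. As $r \to \infty$, we have $V_j \to 1$ strongly. Therefore
\begin{equation}\label{eq.gap}
\|\xi - E\xi\|^2 \leq 4 \sum_{j \in J} \|\sigma(g_j)\xi - \xi\| \qquad\text{whenever } \|\xi\| \leq 1 \; .
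\end{equation}
In particular, the $\Gamma$-invariant vectors are exactly the elements of $\ell^2(\Z^k)$ that are constant on $\Lambda$-orbits. These reduce to the multiples of $\delta_0$ if and only if every non-zero orbit is infinite.

\smallskip
3.\ Restriction of characters is a measure preserving map $q : \Hh \to \T^k$, equivariant for $\Gamma \to \Lambda$, and $E$ is the conditional expectation onto the functions of $q$. Asymptotically $\Lambda$-invariant sets pull back to asymptotically $\Gamma$-invariant sets of the same measure. This gives one implication.

Conversely, let $X_m \subset \Hh$ be asymptotically $\Gamma$-invariant, with indicator functions $f_m$. Define $Y_m \subset \T^k$ by $q^{-1}(Y_m) = \{Ef_m > 1/2\}$. On $X_m \bigtriangleup q^{-1}(Y_m)$ we have $|f_m - Ef_m| \geq 1/2$. So by \eqref{eq.gap},
$$\mu\bigl(X_m \bigtriangleup q^{-1}(Y_m)\bigr) \leq 4\|f_m - Ef_m\|_2^2 \to 0 \; .$$
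Thus the $Y_m$ are asymptotically $\Lambda$-invariant. If $\Lambda \actson \T^k$ is strongly ergodic, it follows that $\mu(X_m)(1-\mu(X_m)) \to 0$.

\smallskip
4.\ Given $g \in \Gamma - \{e\}$, take $v \in \Z^{k+n}$ with $gv \neq v$. Every point of $\Hh$ fixed by $g$ lies in the kernel of the non-trivial character $gv - v$ of this torus, which is a null set.

\smallskip
The case $\Lambda = A^\Z$.\ No equation $A^p x = x$ with $p \geq 1$ has a non-zero solution. By 2, the action $\Gamma \actson \Hh$ is ergodic, and hence so is the automorphism $T$ of $(\T^k,\nu)$ induced by $A$, where $\nu$ is the Haar measure. Given $0 < \eps < 1/4$, take $B \subset \T^k$ of measure $\eps$. The measures of the sets $B \cup TB \cup \cdots \cup T^pB$ increase to $1$ in steps of at most $\eps$. So one of these sets, say $Y$, has measure in $[1/2,3/4]$. Since $Y - TY \subset B$, we have $\nu(TY \bigtriangleup Y) \leq 2\eps$. Letting $\eps \to 0$ shows that $\Lambda \actson \T^k$ is not strongly ergodic. By 3, neither is $\Gamma \actson \Hh$, while it is rigid by 1 and free by 4.
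\end{proof}

\section*{Concluding remarks}

{\bf 1)\ } The proof yields explicit constants. Let $\xi$ be a unit vector in a representation of $H_2$, and let $\eps$ be its largest displacement by the matrices $e_{ij}$ that belong to $H_2$. The groups $H$ and $K$ have $kn+k+n$ generators in total, and $1-P_HP_K \leq (1-P_H)+(1-P_K)$. Hence
$$\|\xi - P_HP_K\xi\|^2 \leq 5(kn+k+n)\,\eps \; .$$
For $k=0$ and $n=2$, this is the Kazhdan--Margulis theorem with the constant $1/10$ of \cite[Theorem 2.1]{Sh99}.

\smallskip
{\bf 2)\ } Inequality \eqref{eq.op} is modeled on Dixmier's criterion \cite{Di50}, in which invariant means are ruled out by finding a sum of functions of the form $g \cdot f - f$ that is bounded below by a positive constant. Different operator inequalities for the Heisenberg relations \eqref{eq.rel} were used by Ozawa \cite{Oz22} to study elementary matrix groups.

\smallskip
{\bf 3)\ } The decision to prove 3 by showing that almost invariant vectors concentrate on $\ell^2(\Z^k)$ is taken from \cite{IV12}. The argument for 4 and the construction of the set $Y$ are standard.

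\smallskip
{\bf 4)\ } General results now offer another route to statement 1. Chatterji, Morris and Shah \cite{CMS17} reduce the relative property (T) of a nilpotent normal subgroup to that of its abelianization, and Cornulier and Tessera \cite{CT09} characterize the abelian semidirect product case by invariant means. Both results apply far more widely than Lemma \ref{lem}. Their proofs are much longer, and one would still have to exclude the invariant means in the case at hand.

\end{document}
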